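\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{hyperref}

\title[A normal form for noncommutative products]
{Regular noncommutative products of vector spaces\\ and their normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\car}{\mathcal{A}_R}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\IC}{\mathbb{C}}
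\newcommand{\IR}{\mathbb{R}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{abstract}
We consider the quadratic algebras $\car$ generated by two sets of commuting coordinates
which are exchanged by an arbitrary matrix $R$. Such an algebra has finite global dimension
exactly when $R$ satisfies a symmetrised form of the Yang--Baxter equations, and it is
Artin--Schelter regular exactly when $R$ is in addition invertible. The main result is a normal
form: every $\car$ of finite global dimension is a filtered deformation of an algebra with
relations $x^\lambda y^\alpha=q_{\lambda\alpha}\,y^\alpha x^\lambda$, and the matrix $q$ is unique
up to permutations of its rows and columns. For unitary $R$ there are no lower order terms.
For regular products of Euclidean spaces the full Yang--Baxter equation is forced unless both
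$1$ and $-1$ are eigenvalues of $R$. This exception gives further products
$\IR^{N_1}\times_R\IR^{N_2}$ for all $N_1,N_2\geq 2$.
\end{abstract}

\maketitle

\tableofcontents
\parskip = 1 ex

\section{Introduction and motivations}

The simplest noncommutative vector spaces are those whose coordinates commute up to scalars.
They include the $\theta$-deformations of \cite{cl01,cdv02}. A much larger looking class was
introduced by Dubois-Violette and Landi \cite{dvl1}. One takes commuting coordinates $x^\lambda$ on
$\IR^{N_1}$, commuting coordinates $y^\alpha$ on $\IR^{N_2}$, and couples them by
$$
x^\lambda y^\alpha=R^{\lambda\alpha}_{\beta\mu}\,y^\beta x^\mu .
$$
Their main theorem assumes that $R$ satisfies a reality condition and defines an involutive
solution of the Yang--Baxter equation. It asserts, by the method of \cite{gu90}, that the resulting
algebra $\car$ is Koszul and Gorenstein, of global dimension $N_1+N_2$, with the classical
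Poincar\'e series. In \cite{dvl2} they solved these equations under the further requirement that
the two squared norms be central.

It is known that weaker hypotheses give regularity. One may ask only that $\car$ be a twisted
tensor product \cite{csv95} of the two polynomial algebras. Wang, Shen and Lu \cite{wsl} proved
Artin--Schelter regularity for a wide class of invertible twisted tensor products, and Shen, Zhou
and Lu \cite{szl18} computed Nakayama automorphisms under a noetherian hypothesis. There are
classifications in low dimension, by Conner and Goetz \cite{cg18} for three generators and by Zhang and
Zhang \cite{zz09} for double extensions with four generators.

Here we make no assumption on $R$, and we determine the structure of all the regular algebras
$\car$, in every dimension. We first show that finite global dimension alone forces $\car$ to be a
twisted tensor product. We then show that, after a linear change of the $x$'s and one of the $y$'s,
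the coordinates can be given positive weights for which
$$
x^\lambda y^\alpha=q_{\lambda\alpha}\,y^\alpha x^\lambda+\text{quadratic terms of smaller weight}.
$$
The matrix $q$ is an invariant of $R$. Thus the regular products are classified, up to
degeneration, by the $N_1\times N_2$ matrices with nonzero entries, modulo permutations of rows
and columns. All this is Theorem~\ref{main}.

Under the Yang--Baxter equation such a normal form comes from triangularising commuting matrices.
In general that argument is not available, since the matrices involved may generate a full matrix
algebra (\S\ref{fam1}). We use instead a Poisson bracket attached to $R$, whose generic symplectic leaves
turn out to be products, together with the minimal vectors of Kempf and Ness \cite{kn79}. Weight
filtrations are a standard tool for quantum algebras, see \cite{gtl04} and, for cocycle twists of
solvable groups, \cite{ge26}. What has to be proved here is that one always exists.

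The last two sections return to Euclidean spaces. For $R$ near the identity, the list of \cite{dvl2}
contains all regular Euclidean products. Far from the identity it does not.

\subsubsection*{Notation}
The ground field is $\IC$. Repeated upper and lower indices are summed. The indices
$\lambda,\mu,\nu,\rho$ go from $1$ to $N_1\geq1$, the indices $\alpha,\beta,\gamma,\delta$ from $1$ to
$N_2\geq1$, and $N=N_1+N_2$. A bar denotes complex conjugation of entries and a dagger the
hermitian adjoint. The results (A1)--(A5) taken from the literature are stated in Appendix~\ref{app}.

\section{The regular algebras with bilinear exchange relations}

\subsection{General definitions}
Let $V=\IC^{N_1}$ and $W=\IC^{N_2}$, with bases $(e_\lambda)$, $(f_\alpha)$ and coordinates
$(x^\lambda)$, $(y^\alpha)$. Let $R\in\End(V\otimes W)$ be arbitrary, with
$R(e_\mu\otimes f_\beta)=R^{\lambda\alpha}_{\beta\mu}\,e_\lambda\otimes f_\alpha$. The algebra $\car$ is
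defined by the relations
\begin{equation}\label{rel}
x^\lambda x^\mu=x^\mu x^\lambda,\qquad y^\alpha y^\beta=y^\beta y^\alpha,\qquad
x^\lambda y^\alpha=R^{\lambda\alpha}_{\beta\mu}\,y^\beta x^\mu .
\end{equation}
It is bigraded by the degrees in $x$ and in $y$. It is spanned by the \emph{ordered monomials},
in which the $y$'s stand to the left of the $x$'s and each set is written in increasing order.
Separate linear changes of the two sets of coordinates amount to conjugating $R$ by
$$
G=\GL(V)\times\GL(W).
$$
For an $N_1\times N_2$ matrix $q$, let $R_q$ be the diagonal operator
$e_\lambda\otimes f_\alpha\mapsto q_{\lambda\alpha}\,e_\lambda\otimes f_\alpha$, and put $\ca_q=\ca_{R_q}$.

The \emph{legs} of $R$ are the spaces
$$
\cu_1=\{(1\otimes\varphi)R : \varphi\in\End(W)^*\},\qquad
\cu_2=\{(\varphi\otimes1)R : \varphi\in\End(V)^*\}.
$$
They are the smallest subspaces of $\End V$ and $\End W$ with $R\in\cu_1\otimes\cu_2$. A subspace
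$V'\subset V$ is \emph{stable} if $R$ preserves $V'\otimes W$, that is if $\cu_1V'\subset V'$. Stable
subspaces of $W$ are defined in the same way.

In this language the reality condition of \cite{dvl1} is
\begin{equation}\label{real}
\overline{R}R=1,
\end{equation}
and their Yang--Baxter equations are equivalent, given \eqref{real}, to
\begin{equation}\label{yb}
[\cu_1,\cu_1]=0,\qquad[\cu_2,\cu_2]=0 .
\end{equation}
Indeed \eqref{yb} restates their two equations involving only $R$. The other four follow, since
$\overline R=R^{-1}$ is a polynomial in $R$. Neither \eqref{real} nor \eqref{yb} is assumed below
unless we say so.

\subsection{The symmetrised Yang--Baxter condition}
For $v\in V$, $w\in W$, $\xi\in V^*$ and $\eta\in W^*$ define $L_v(\xi)\in\cu_2$ and $K_w(\eta)\in\cu_1$ by
$$
L_v(\xi)\,w=(\xi\otimes1)R(v\otimes w),\qquad K_w(\eta)\,v=(1\otimes\eta)R(v\otimes w).
$$
We write $L^\lambda_v=L_v(x^\lambda)$ and $K^\alpha_w=K_w(y^\alpha)$.

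\begin{defi}
The matrix $R$ is \emph{admissible} if, for all $v$, $w$ and all indices,
\begin{equation}\label{adm}
[L^\lambda_v,L^\nu_v]=0,\qquad[K^\alpha_w,K^\beta_w]=0 .
\end{equation}
\end{defi}

Condition \eqref{yb} asks the same for operators taken at two different points $v,v'$ or $w,w'$,
and \eqref{adm} is its symmetrisation. It says that $R$ is a Manin matrix \cite{cfr09} with respect to each
factor. Admissibility is a closed $G$-invariant condition, symmetric in $V$ and $W$, and it passes to
any subspace $V'\otimes W'$ preserved by $R$. The next statement is the usual criterion for a
twisted tensor product.

\begin{prop}\label{pbw}
One has $\dim(\car)_3=\binom{N+2}{3}$ if and only if $R$ is admissible. In that case the ordered
monomials are a basis, $\car$ is Koszul of global dimension $N$, and
$$
P_{\car}(t)=(1-t)^{-N},\qquad P_{\car^!}(t)=(1+t)^N .
$$
\end{prop}
\begin{proof}
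Read \eqref{rel} as rules which reduce words to ordered monomials. Overlaps within one set of
coordinates resolve. For the others one has
$$
x^\nu x^\lambda y^\alpha=R^{\lambda\alpha}_{\beta\mu}R^{\nu\beta}_{\gamma\rho}\,y^\gamma x^\rho x^\mu,\qquad
x^\lambda y^\alpha y^\beta=R^{\lambda\alpha}_{\gamma\rho}R^{\rho\beta}_{\delta\mu}\,y^\gamma y^\delta x^\mu .
$$
As commutative polynomials, the right-hand sides take at $(v,w)$ the values
$(L^\lambda_vL^\nu_vw)^\alpha$ and $(K^\alpha_wK^\beta_wv)^\lambda$. So the overlaps resolve exactly when
\eqref{adm} holds. If it fails, there is a linear relation among the ordered cubic monomials. If it holds,
the assertions follow from (A1).
\end{proof}

\subsection{Finite global dimension}
Let $S_x=\IC[x^\lambda]$ and $S_y=\IC[y^\alpha]$. The exchange relations have bidegree $(1,1)$, so these are
the parts of $\car$ of bidegrees $(*,0)$ and $(0,*)$. With $S_y$ acting on the left and $S_x$ on the right,
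$\car$ is a cyclic module over the polynomial algebra $P=S_y\otimes S_x$.

\begin{lemm}\label{tor}
For every $R$ and every $k$, the space $\Tor^{\car}_k(\IC,\IC)$ has finite dimension.
\end{lemm}
\begin{proof}
We use the normalised bar complex $B=\bigoplus_k(\car)_+^{\otimes k}$. Attach the word
$\mathsf y^j\mathsf x^i$ in two letters to the component of bidegree $(i,j)$, and the concatenated word to
a tensor product of components. Filter $B$ by the number of pairs of letters in which an $\mathsf x$
precedes a $\mathsf y$. Multiplying two adjacent factors lowers this number if the first word ends in
$\mathsf x$ and the second begins with $\mathsf y$. Otherwise it leaves the whole word unchanged.
Cutting each word wherever $\mathsf x$ is immediately followed by $\mathsf y$, we get an isomorphism of complexes
$$
\gr B=\bigoplus_{l\geq0}B_x\otimes C^{\otimes l}\otimes B_y .
$$
Here $B_x$, $B_y$ are the bar complexes of $S_x$, $S_y$, and $C$ is spanned by the tensors with word
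$\mathsf y^j\mathsf x^i$, $i,j\geq1$.

Let $M\subset\car$ be the sum of the components of bidegree $(i,j)$ with $i,j\geq1$. It is a finitely
generated $P$-module. The tensors of $C$ having a factor in $M$ form a subcomplex
$B_y\otimes M\otimes B_x$, whose homology is $\Tor^P(\IC,M)$ shifted by one. The quotient is the tensor
product of the positive parts of $B_y$ and $B_x$. Hence $C$, like $B_x$ and $B_y$, has
finite-dimensional total homology. Since $C$ lies in homological degrees $\geq1$, each $H_k(\gr B)$ has
finite dimension. The filtration is finite in each bidegree, so $\dim H_k(B)\leq\dim H_k(\gr B)$.
\end{proof}

\begin{prop}\label{gldim}
If $\car$ has finite global dimension, then $R$ is admissible.
\end{prop}
\begin{proof}
Let $H(s,t)$ be the bigraded Poincar\'e series of $\car$. By Lemma~\ref{tor} the minimal free
resolution of $\IC$ has finite total rank, so $1/H$ is a polynomial. As $\car$ is a cyclic $P$-module,
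$$
H(s,t)=\frac{Q(s,t)}{(1-s)^{N_1}(1-t)^{N_2}}
$$
with $Q$ a polynomial. Therefore $Q$ divides the denominator, and $Q=c\,(1-s)^i(1-t)^j$. The parts
$S_x$ and $S_y$ give $Q(s,0)=Q(0,t)=1$. Thus $Q=1$, and Proposition~\ref{pbw} applies.
\end{proof}

\subsection{Regularity and the normal form}
We can now state the main result.

\begin{theo}\label{main}
For an arbitrary $R\in\End(V\otimes W)$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\car$ has finite global dimension;
\item[(ii)] $\dim(\car)_3=\binom{N+2}{3}$;
\item[(iii)] $R$ is admissible;
\item[(iv)] there are bases of $V$ and $W$, positive integers $a_\lambda$, $b_\alpha$ and a matrix $q$
such that the exchange relations read
\begin{equation}\label{nf}
x^\lambda y^\alpha=q_{\lambda\alpha}\,y^\alpha x^\lambda+
\sum_{a_\mu+b_\beta<a_\lambda+b_\alpha}R^{\lambda\alpha}_{\beta\mu}\,y^\beta x^\mu
\end{equation}
(no sum over $\lambda,\alpha$), and $\gr\car=\ca_q$ for the filtration which gives $x^\lambda$ the weight
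$a_\lambda$ and $y^\alpha$ the weight $b_\alpha$.
\end{enumerate}
When they hold, $\car$ is Koszul of global dimension $N$ with the classical Poincar\'e series. The matrix
$q$ is determined by $R$ up to permutations of rows and columns, and its entries are the eigenvalues of $R$.
The algebra $\car$ is Gorenstein, hence Artin--Schelter regular, if and only if $R$ is invertible.
\end{theo}

Propositions~\ref{pbw} and \ref{gldim} give the equivalence of (i), (ii) and (iii). The substantial
implication is (iii)$\Rightarrow$(iv). The proof is completed in \S\ref{proof}.

\section{A Poisson bracket and its leaves}

In this section $R$ is admissible and $Z=V\oplus W$.

\subsection{The linear span of a leaf}
Define a bracket on the polynomial functions on $Z$ by
$$
\{x^\lambda,x^\mu\}=0,\qquad\{y^\alpha,y^\beta\}=0,\qquad
\{x^\lambda,y^\alpha\}=R^{\lambda\alpha}_{\beta\mu}\,y^\beta x^\mu .
$$
The Hamiltonian vector fields of $x^\lambda$ and $y^\alpha$ at $(v,w)$ are $(0,L^\lambda_vw)$ and
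$(-K^\alpha_wv,0)$. The Jacobi identity says that the fields of each set commute, and this is
\eqref{adm}. So we have a Poisson bracket. Its characteristic space at $z=(v,w)$ is $T_1(z)\oplus T_2(z)$, where
$$
T_1(z)=K_w(W^*)\,v,\qquad T_2(z)=L_v(V^*)\,w .
$$
These are the smallest subspaces with $R(v\otimes w)\in T_1(z)\otimes T_2(z)$. They have the same
dimension $r(z)$, the rank of the tensor $R(v\otimes w)$.

Let $\ck_w$ and $\cl_v$ be the commutative unital algebras generated by the $K^\alpha_w$ and by the
$L^\lambda_v$, and put
$$
V_z=\ck_w\,v,\qquad W_z=\cl_v\,w .
$$
Let $\Omega\subset Z$ be the nonempty Zariski open set on which $v\neq0$, $w\neq0$, and the three numbers
$r(z)$, $\dim V_z$, $\dim W_z$ are maximal. Over $\Omega$ the spaces $V_z$ and $W_z$ form holomorphic
vector bundles.

\begin{lemm}\label{leaf}
For $z\in\Omega$, the operator $R$ preserves both $V_z\otimes W_z$ and $V_z\otimes W+V\otimes W_z$.
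\end{lemm}
\begin{proof}
Let $\Lambda\subset\Omega$ be a small piece of the symplectic leaf through $z$. It has dimension $2r$, and
its projections to $V$ and $W$ have constant rank $r$. After shrinking, their images are
$r$-dimensional submanifolds and $\Lambda$ is open in their product. So we may assume that
$\Lambda=\Lambda_1\times\Lambda_2$, with $\Lambda_1\subset V$ and $\Lambda_2\subset W$ connected complex
submanifolds.

Take any $z'=(v',w')\in\Lambda$. For small $K\in K_{w'}(W^*)$ the point $(e^Kv',w')$ lies on a Hamiltonian
trajectory through $z'$, so $e^Kv'\in\Lambda_1$. The map $K\mapsto e^Kv'$ is a submersion onto $\Lambda_1$ at
$K=0$. Hence $\Lambda_1$ has the same linear span as the vectors $K^jv'$, $j\geq0$. By commutativity and
polarisation this span is $V_{z'}$. Likewise $\Lambda_2$ spans $W_{z'}$. In particular $V_{z'}=V_z$ and
$W_{z'}=W_z$. Thus $R(v'\otimes w')\in V_z\otimes W_z$ for all $v'\in\Lambda_1$ and $w'\in\Lambda_2$, which
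gives the first claim.

Now let $\xi$ annihilate $V_z$ and $\eta$ annihilate $W_z$. Extend $\xi$, near $z'$, to a holomorphic section of
the annihilator of the first bundle. Then $(\xi\otimes1)R(v\otimes w)=0$ identically near $z'$. Differentiate at
$z'$ in an arbitrary direction $(a,b)\in Z$ and apply $\eta$:
$$
(\xi\otimes\eta)R(a\otimes w'+v'\otimes b)=-(\dot\xi\otimes\eta)R(v'\otimes w')=0 .
$$
The tensors $a\otimes w'+v'\otimes b$ span $V_z\otimes W+V\otimes W_z$, and the forms $\xi\otimes\eta$ span its
annihilator. This gives the second claim.
\end{proof}

\subsection{The cyclic case}
The restriction of $R$ to $V_z\otimes W_z$ is admissible, and for it the point $z$ generates both
spaces. In this situation the larger factor is reducible.

\begin{lemm}\label{cyclic}
Suppose that $V_z=V$ and $W_z=W$ for some $z$, and that $\dim V\geq\dim W\geq1$. Then the set of stable
hyperplanes of $V$ is finite and nonempty.
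\end{lemm}
\begin{proof}
The points $z$ as in the statement form a Zariski open set $O$. Fix $(v_0,w)\in O$, and identify $V$ with the
commutative algebra $D=\ck_w$ by $a\mapsto av_0$. A stable hyperplane is a maximal ideal of $D$, so there are
finitely many. Put
$$
H=\{K_w(\eta):\eta(w)=0\}\subset D,\qquad
\cu'=\{(1\otimes\varphi)R:\varphi(1)=0\}\subset\cu_1 .
$$
Then $\dim H\leq\dim W-1<\dim D$. Moreover $\cu_1=\cu'+K_w(W^*)$, because $K_w(\eta)$ corresponds to the form
$\varphi(B)=\eta(Bw)$, for which $\varphi(1)=\eta(w)$. It is therefore enough to find a maximal ideal of $D$
preserved by $\cu'$.

We claim that $Av\in Hv$ whenever $A=(1\otimes\varphi)R\in\cu'$ and $(v,w)\in O$. Let $\xi$ annihilate $Hv$.
Then $\eta(L_v(\xi)w)=0$ whenever $\eta(w)=0$, so $L_v(\xi)w=cw$ for a scalar $c$. Since $w$ is cyclic for the
commutative algebra $\cl_v$, it follows that $L_v(\xi)=c\,1$. Hence $\xi(Av)=\varphi(L_v(\xi))=0$, as claimed.

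View $A\in\cu'$ as a linear map $D\to D$. The claim says that $A(a)a^{-1}\in H$ for generic $a\in D$, and so for
all invertible $a$. The linear map $\gamma_A(a)=A(a)-A(1)a$ has the same property, and $\gamma_A(1)=0$.
Replacing $a$ by $1-ta$ and expanding in $t$, we find
\begin{equation}\label{gamma}
\gamma_A(a)\,\IC[a]\subset H\qquad\text{for all }a\in D .
\end{equation}

Choose a linear form $\psi\neq0$ on $D$ which vanishes on $H$. Write $D$ as a product of local algebras and pick
a factor on which $\psi$ is not zero. Let $p$ be the unit of that factor, $\fm$ its maximal ideal, and
$\epsilon$ the corresponding character of $D$. Let $j\geq0$ be maximal with $\psi(\fm^j)\neq0$, where
$\fm^0=pD$. For generic $a$ the characters of $D$ take distinct values at $a$, so that $p\in\IC[a]$. Then
\eqref{gamma} and $\psi(\fm^{j+1})=0$ give
$$
0=\psi\big(\gamma_A(a)\,p\,(a-\epsilon(a))^j\big)=\epsilon(\gamma_A(a))\;\psi\big(p\,(a-\epsilon(a))^j\big).
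$$
Both factors on the right are polynomial in $a$. The second is not identically zero: for $j=0$ it equals
$\psi(p)\neq0$, and for $j\geq1$ the $j$-th powers of the elements of $\fm$ span $\fm^j$. So
$\epsilon\circ\gamma_A=0$, that is $\epsilon(A(a))=\epsilon(A(1))\,\epsilon(a)$. Thus every $A\in\cu'$ preserves
$\ker\epsilon$.
\end{proof}

\section{Reduction to diagonal form}

\subsection{Balanced matrices}
Give $V$ and $W$ their standard hermitian products, and operators the Hilbert--Schmidt product. We regard a
pair $h=(a,b)\in\End V\oplus\End W$ as an operator on $Z=V\oplus W$, and we set $\hat h=a\otimes1+1\otimes b$.
The map $h\mapsto\hat h$ respects commutators and adjoints.

\begin{defi}
The matrix $R$ is \emph{balanced} if $\tr\big(\hat h\,[R,R^\dagger]\big)=0$ for all $h$, that is if both partial
traces of $[R,R^\dagger]$ vanish.
\end{defi}

For hermitian $h$, the derivative of $\|e^{t\hat h}Re^{-t\hat h}\|^2$ at $t=0$ is
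$2\tr(\hat h[R,R^\dagger])$. So the balanced matrices are the critical points of the norm on their $G$-orbits.
Every normal operator $R$ is balanced. We need two standard properties.

\begin{lemm}\label{bal}
Let $R$ be balanced.
\begin{enumerate}
\item[(a)] If $\hat h$ commutes with $R$, so does $\hat h^\dagger$.
\item[(b)] If $R$ preserves $V'\otimes W'$ and $V'\otimes W+V\otimes W'$, and $e$ is the orthogonal projection of
$Z$ onto $V'\oplus W'$, then $\hat e$ commutes with $R$.
\end{enumerate}
\end{lemm}
\begin{proof}
Expanding the norms gives
$\|[\hat h,R]\|^2-\|[\hat h^\dagger,R]\|^2=\tr([\hat h^\dagger,\hat h][R,R^\dagger])=0$, whence (a). In (b) the
hypothesis means that $R=R_0+R_1+R_2$ with $[\hat e,R_k]=kR_k$. The $R_k$ are mutually orthogonal, so
$0=\tr([\hat e,R]R^\dagger)=\|R_1\|^2+2\|R_2\|^2$.
\end{proof}

\subsection{Diagonalisation}
The next proposition removes the cyclicity assumption from Lemma~\ref{cyclic}.

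\begin{prop}\label{hyper}
If $R$ is admissible and balanced, then $V$ or $W$ contains a stable hyperplane.
\end{prop}
\begin{proof}
Let $\fh=\{h:[\hat h,R]=0\}$. By Lemma~\ref{bal}(a) this Lie algebra of operators on $Z$ is closed under adjoints.
For $z\in\Omega$ let $e_z$ be the orthogonal projection onto $V_z\oplus W_z$. It depends smoothly on $z$, and
$e_z\in\fh$ by Lemmas~\ref{leaf} and \ref{bal}(b).

Fix $z\in\Omega$. Write $e=e_z$ and $Z_1=V_1\oplus W_1=V_z\oplus W_z$, and let $Z_0=V_0\oplus W_0$ be the
orthogonal complement. Decompose $\fh=\fh_-\oplus\fh_0\oplus\fh_+$ according to the eigenvalues $-1,0,1$ of
$[e,\cdot\,]$. The component of $h$ in $\fh_-$ is $(1-e)he$; it maps $Z_1$ to $Z_0$ and kills $Z_0$. For $u\in Z_0$,
differentiating $e_{z+tu}(z+tu)=z+tu$ at $t=0$ gives $\dot e\,z=u$ with $\dot e\in\fh$. Therefore
\begin{equation}\label{onto}
\fh_-\,z=Z_0 .
\end{equation}

By symmetry we may assume $\dim V_1\geq\dim W_1$. Lemma~\ref{cyclic}, applied on $V_1\otimes W_1$, gives a
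hyperplane $V_1'\subset V_1$ such that $R$ preserves $V_1'\otimes W_1$. There are finitely many such hyperplanes,
and the one-parameter groups generated by elements of $\fh_0$ permute them. So $\fh_0$ preserves $V'_1$. Let
$n\in V_1$ be a unit vector orthogonal to $V_1'$. Since $\fh_0$ is closed under adjoints, it preserves $\IC n$. Put
$$
Z_1'=V_1'\oplus W_1,\qquad V'=V_1'\oplus V_0,\qquad\fk=\{h\in\fh_-:hn=0\},
$$
and write $z=cn+z'$ with $z'\in Z_1'$. Here $c\neq0$, because the $V$-component of $z$ generates $V_1$. We show that
the hyperplane $V'$ is stable.

\emph{First case: $\fk=\fh_-$.} Then \eqref{onto} reads $\fh_-z'=Z_0$. Hence $\fh_-u=Z_0$ for all $u=(v,w)$ in a
dense subset of $Z_1'$. For such a $u$ and any $(a,b)\in Z_0$, choose $h\in\fh_-$ with $hu=(a,b)$. Then
$$
R(a\otimes w+v\otimes b)=R\hat h(v\otimes w)=\hat hR(v\otimes w)\in\hat h(V_1'\otimes W_1)\subset V'\otimes W .
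$$
By density, $R$ maps $V_0\otimes W_1$ and $V_1'\otimes W_0$ into $V'\otimes W$. It also preserves
$V_1'\otimes W_1$ and $V_0\otimes W_0=\ker\hat e$. So $V'$ is stable.

\emph{Second case: $\fk\neq\fh_-$.} For $h,k\in\fh_-$, the operator $[k^\dagger,h]$ lies in $\fh_0$ and agrees with
$k^\dagger h$ on $Z_1$. Thus $k^\dagger hn\in\IC n$. This shows that $\fh_-n$ is orthogonal to the linear span $E$ of
$\fh_-Z_1'$. By \eqref{onto} any $u\in E$ can be written $u=hz=c\,hn+hz'$ with $h\in\fh_-$. Then $hn\in E$, so
$hn=0$. We have proved that
\begin{equation}\label{ek}
E\subset\fk\,z .
\end{equation}
Choose $s\neq0$ in $\fh_-$ orthogonal to $\fk$. Note that $[\fk,\fh_0]\subset\fk$, since $\fh_0$ preserves $\IC n$.
For $k\in\fk$ the element $m=[k^\dagger,s]$ of $\fh_0$ therefore satisfies
$$
\|m\|^2=\langle[k^\dagger,s],m\rangle=\langle s,[k,m]\rangle=0 .
$$
So $k^\dagger s$ vanishes on $Z_1$, and $sZ_1$ is orthogonal to $\fk z$. But $sZ_1'\subset E\subset\fk z$ by
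\eqref{ek}. Hence $sZ_1'=0$, and $s$ vanishes on $Z_1'\oplus Z_0=V'\oplus W$. Thus $s=(a,0)$ with $\ker a=V'$.
As $a\otimes1$ commutes with $R$, its kernel $V'\otimes W$ is preserved by $R$.
\end{proof}

\begin{theo}\label{diag}
If $R$ is admissible and balanced, then $R=R_q$ in suitable orthonormal bases of $V$ and $W$. In particular
$\car\simeq\ca_q$ whenever $R$ is unitary and $\car$ has finite global dimension.
\end{theo}
\begin{proof}
We use induction on $\dim V+\dim W$. There is nothing to prove if one of the spaces is zero. By
Proposition~\ref{hyper} and symmetry, we may assume that $V$ has a stable hyperplane $V'$, with unit normal $n$.
Lemma~\ref{bal}(b), with $W'=0$, shows that $\IC n$ is stable as well. So $R$ is the direct sum of an admissible $R'$
on $V'\otimes W$ and of an operator $B$ on $\IC n\otimes W=W$.

At a point $v=n+v'$ with $v'\in V'$, the commuting family $L_v(V^*)$ contains $B$ and all the operators
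$L_{v'}(\xi)$ of $R'$. Thus $B$ commutes with the second leg of $R'$, and $1\otimes B$ commutes with $R$. By
Lemma~\ref{bal}(a) so does $1\otimes B^\dagger$, which shows that $B$ is normal. Then
$[R,R^\dagger]=[R',R'^\dagger]\oplus0$, so $R'$ is balanced.

By induction $R'=\sum_\lambda E_\lambda\otimes B_\lambda$, where the $E_\lambda$ are the projections onto the
vectors of an orthonormal basis of $V'$ and the $B_\lambda$ are commuting normal operators. The normal operator
$B$ commutes with them. A common orthonormal eigenbasis of $W$ makes $R$ diagonal. The last assertion now follows
from Proposition~\ref{gldim}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}\label{proof}
\emph{Existence.} Let $R$ be admissible. By (A3) the closure of its $G$-orbit contains exactly one closed orbit.
A point of minimal norm on that orbit is admissible and balanced, so the orbit contains a diagonal matrix by
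Theorem~\ref{diag}. Again by (A3), there is a one-parameter subgroup $g(t)=g_1(t)\otimes g_2(t)$ of $G$ such that
$$
R(t)=g(t)\,R\,g(t)^{-1}
$$
has a limit $R(0)$ in the closed orbit as $t\to0$.

Each leg of $R(0)$ consists of commuting diagonalisable operators. Since $g(t)$ commutes with $R(0)$, the connected
group $g_i(\IC^*)$ normalises the $i$-th leg, and so preserves each of its finitely many joint eigenspaces. We can
therefore choose bases in which
$$
R(0)=R_q,\qquad g_1(t)e_\lambda=t^{a_\lambda}e_\lambda,\qquad g_2(t)f_\alpha=t^{b_\alpha}f_\alpha .
$$
Adding a constant to the exponents, we make them positive. The entries of $R(t)$ are
$t^{a_\lambda+b_\alpha-a_\mu-b_\beta}R^{\lambda\alpha}_{\beta\mu}$, so the convergence to $R_q$ is exactly \eqref{nf}.

Reduction to ordered monomials never raises the weight. By Proposition~\ref{pbw} the ordered monomials of weight
$\leq d$ are thus a basis of the $d$-th term of the filtration. So the natural surjection $\ca_q\to\gr\car$ is
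bijective, and (iv) holds. Conversely (iv) implies (ii), since the filtration is compatible with the grading.

\emph{Uniqueness.} Any presentation \eqref{nf} exhibits $R_q$ as a limit of conjugates of $R$. In particular $R$ and
$R_q$ have the same eigenvalues. Being normal, $R_q$ is balanced, and its orbit is closed by (A4). This orbit is
therefore determined by $R$. The joint eigenspaces of the two legs of $R_q$ are obtained by grouping equal rows and
equal columns of $q$, and $R_q$ is scalar on each product of two such eigenspaces. So the orbit determines $q$ up to
permutations of rows and columns.

\emph{The Gorenstein property.} The Koszul dual $\car^!$ is generated by two sets $\theta_\lambda$ and
$\omega_\alpha$, each anticommuting, with
\begin{equation}\label{dual}
\omega_\beta\,\theta_\mu=-R^{\lambda\alpha}_{\beta\mu}\,\theta_\lambda\,\omega_\alpha .
\end{equation}
It has dimension $2^N$, so the square-free increasing monomials, with the $\theta$'s on the left, are a basis. The
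structure constants in this basis are polynomial in $R$. Let $\int$ denote the coefficient of the top monomial. By
(A2), $\car$ is Gorenstein if and only if the form $(a,b)\mapsto\int ab$ is nondegenerate.

If $R$ is invertible, no entry of $q$ is zero. The form is then nondegenerate for $R(0)=R_q$, where it pairs each
monomial with the complementary one. Its determinant for $R(t)$ is a polynomial in $t$, so it is nonzero for some
$t\neq0$. For such $t$ one has $\ca_{R(t)}\simeq\car$.

Conversely, suppose that the form is nondegenerate. There is then a linear bijection $\sigma$ preserving the
bidegree with $\int ab=\int b\,\sigma(a)$. Take $\theta$, $\omega$, $a$, $b$ of bidegrees $(1,0)$, $(0,1)$,
$(N_1-1,0)$, $(0,N_2-1)$. Then
$$
\textstyle\int\theta\,a\,b\,\omega=\int a\,b\;\omega\,\sigma(\theta).
$$
The left-hand side is a perfect pairing between the tensors $\theta\otimes\omega$ and $a\otimes b$. So
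$\theta\otimes\omega\mapsto\omega\,\sigma(\theta)$ is injective, and $R$ is invertible by \eqref{dual}. \qed

\begin{coro}
Let $R$ be invertible and let $\car$ have finite global dimension. Then $\car$ is a noetherian domain, Auslander
regular and Cohen--Macaulay. The closed $G$-orbits of such matrices are parametrised by
$(\IC^*)^{N_1\times N_2}/(\mathfrak S_{N_1}\times\mathfrak S_{N_2})$, with the symmetric groups permuting rows and
columns.
\end{coro}
\begin{proof}
The first assertion follows from Theorem~\ref{main} and (A5). The second was obtained in the proof above.
\end{proof}

\begin{rema}
If $R$ satisfies \eqref{real}, so that $\car$ is a $*$-algebra with hermitian generators, the filtration can be
chosen stable under $*$. Indeed $R$ is then a real point of the affine variety $\GL(V\otimes W)$ for the real
structure $R\mapsto\overline R{}^{-1}$, and the action of $G$ is defined over $\IR$. Orbit closures are the same in
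this variety as in $\End(V\otimes W)$, since the determinant is invariant. By (A3) we may take $g(t)$ real. Its
weight spaces are then spanned by hermitian elements.
\end{rema}

\begin{rema}
For invertible $R$, a stable hyperplane gives a normal element of degree one in $\car$. We have proved that one
exists when $R$ is balanced, or cyclic in the sense of Lemma~\ref{cyclic}. We do not know whether one exists for
every admissible $R$. Theorem~\ref{main} does not depend on this.
\end{rema}

\section{Regular products of Euclidean spaces}

We call $R$ \emph{Euclidean} if it satisfies \eqref{real} and if $\|x\|^2=\sum_\lambda(x^\lambda)^2$ and
$\|y\|^2=\sum_\alpha(y^\alpha)^2$ are central in $\car$. For these matrices the theorem of \cite{dvl1} has the
following converse.

\begin{theo}\label{eucl}
Let $R$ be Euclidean and let $\car$ have finite global dimension. If $R+1$ or $R-1$ is invertible, then $R$ is
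unitary and satisfies the Yang--Baxter equations \eqref{yb}, and $\car\simeq\ca_q$ with $|q_{\lambda\alpha}|=1$.
\end{theo}
\begin{proof}
The matrix $R$ is admissible by Proposition~\ref{gldim}. On $V\otimes V\otimes W$ one has
$$
R_{13}R_{23}(v\otimes v\otimes w)=e_\lambda\otimes e_\nu\otimes L^\lambda_vL^\nu_v\,w .
$$
So \eqref{adm} says that $R_{13}R_{23}$ preserves $F=S^2V\otimes W$ and agrees there with $R_{23}R_{13}$. Let
$\kappa:V\otimes V\to\IC$ be the standard symmetric bilinear form. By the computation in Proposition~\ref{pbw}, the
centrality of $\|x\|^2$ means that $\sum_\lambda(L_v^\lambda)^2=\kappa(v\otimes v)\,1$, that is
$$
(\kappa\otimes1)(R_{13}R_{23}-1)=0\quad\text{on }F .
$$
All these conditions are unchanged by $R\mapsto-R$, so we may assume that $R+1$ is invertible. Put
$r=(R-1)(R+1)^{-1}$. The operator $\Delta=(R_{13}+1)(R_{23}+1)$ restricts to a bijection of $F$, and agrees there
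with $(R_{23}+1)(R_{13}+1)$. Hence, on $F$,
$$
(r_{13}+r_{23})\Delta=(R_{13}-1)(R_{23}+1)+(R_{23}-1)(R_{13}+1)=2(R_{13}R_{23}-1).
$$
It follows that $(\kappa\otimes1)(r_{13}+r_{23})$ vanishes on $F$. This says that the first leg of $r$ consists of
antisymmetric matrices. The same holds for the second leg, by the centrality of $\|y\|^2$. So $r$ is a symmetric
matrix, and so is $R=(1+r)(1-r)^{-1}$. With \eqref{real} we get $R^\dagger=\overline R=R^{-1}$. Now apply
Theorem~\ref{diag}.
\end{proof}

\section{Families beyond the Yang--Baxter equation}

Two simple families show that the lower order terms in \eqref{nf}, and the hypothesis on the spectrum in
Theorem~\ref{eucl}, cannot be dropped. Both satisfy the reality condition. We write $E_{jk}$ for the matrix units.

\subsection{Families with an irreducible leg}\label{fam1}
Label the second set of coordinates $y^0,\dots,y^k$, and let $A_1,\dots,A_k$ be arbitrary real $N_1\times N_1$
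matrices. Take
$$
R=1+\ii\sum_{j=1}^kA_j\otimes E_{0j}.
$$
Then $y^1,\dots,y^k$ are central and
$$
x^\lambda y^0=y^0x^\lambda+\ii\sum_{j=1}^k(A_j)^\lambda_\mu\,y^jx^\mu .
$$
Condition \eqref{real} holds because $(R-1)^2=0$. The second leg is commutative, and $K_w(W^*)$ lies in the span of
$1$ and $\sum_jw^jA_j$. So $R$ is admissible and $\car$ is regular. In the normal form all the $q_{\lambda\alpha}$
equal $1$, with weight $2$ for $y^0$ and weight $1$ for the other generators.

The first leg is spanned by $1$ and the $A_j$, so \eqref{yb} fails as soon as two of them do not commute. For
$k\geq2$ they may generate $\End V$. Thus the two factors cannot in general be triangularised separately, and the
products with a given $q$ can depend on arbitrary tuples of matrices.

\subsection{Euclidean families}
Let $N_1,N_2\geq2$, and let $(c_{\beta\mu})$ be a nonzero real matrix with $\beta<N_2$ and $\mu<N_1$. Let all the
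generators commute, except for
\begin{equation}\label{cliff}
x^{N_1}y^{N_2}+y^{N_2}x^{N_1}=\sum_{\beta<N_2,\ \mu<N_1}c_{\beta\mu}\,y^\beta x^\mu .
\end{equation}
The corresponding matrix
$$
R=1-2\,E_{N_1N_1}\otimes E_{N_2N_2}+\sum_{\beta,\mu}c_{\beta\mu}\,E_{N_1\mu}\otimes E_{N_2\beta}
$$
is real and has square $1$, so \eqref{real} holds. All the $L_v^\lambda$ but one are scalar, and so are all the
$K^\alpha_w$ but one. Hence $R$ is admissible and $\car$ is regular. The right-hand side of \eqref{cliff} is central,
so $(x^{N_1})^2$ and $(y^{N_2})^2$ are central. Thus $R$ is Euclidean.

The first leg contains $E_{N_1N_1}$ and a nonzero matrix $\sum_\mu c_{\beta\mu}E_{N_1\mu}$, and these do not commute.
So \eqref{yb} fails. We obtain regular noncommutative products $\IR^{N_1}\times_R\IR^{N_2}$ whose matrices lie outside
the classification of \cite{dvl2}. As in \cite{dvl1}, the central norms give quotient algebras which define spheres
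$\mathbb S_R^{N-1}$ and products of spheres $\mathbb S^{N_1-1}\times_R\mathbb S^{N_2-1}$.

\appendix

\section{Quadratic algebras and closed orbits}\label{app}

A connected graded algebra $\ca$ of finite global dimension $d$ is \emph{Gorenstein} if
$\mathrm{Ext}^k_\ca(\IC,\ca)$ is zero for $k\neq d$ and one-dimensional for $k=d$. It is \emph{Artin--Schelter
regular} if it also has polynomial growth. We have used the following results.

\noindent\textbf{(A1)} Suppose that the relations of a quadratic algebra $\ca$ are written as reduction rules for a
degree-lexicographic order, and that all the cubic overlaps resolve. Then the reduced words form a basis \cite{be78}
and $\ca$ is Koszul \cite[Ch.~4]{pp05}. For a Koszul algebra one has $P_\ca(t)P_{\ca^!}(-t)=1$, and the global
dimension is the top degree of $\ca^!$ \cite[Ch.~2]{pp05}.

\noindent\textbf{(A2)} A Koszul algebra of finite global dimension is Gorenstein if and only if its Koszul dual is a
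Frobenius algebra \cite{sm96}.

\noindent\textbf{(A3)} Let a connected reductive group $G$ act on an affine complex variety $X$, and let $x\in X$. The
closure of $Gx$ contains a unique closed orbit. There is a one-parameter subgroup $g:\IC^*\to G$ such that
$\lim_{t\to0}g(t)x$ exists and lies in that orbit. If $G$, $X$, the action and $x$ are defined over $\IR$, then $g$ can
be chosen over $\IR$ \cite{ke78}.

\noindent\textbf{(A4)} Let $X$ be a representation of $G$, with a hermitian norm invariant under a maximal compact
subgroup. An orbit which contains a critical point of the squared norm is closed \cite{kn79}.

\noindent\textbf{(A5)} Let an algebra have an exhaustive filtration by finite-dimensional subspaces whose associated
graded algebra is a skew polynomial algebra, with nonzero parameters and generators of positive weights. Then it is a
noetherian domain \cite[\S1.6]{mr01}, and it is Auslander regular and Cohen--Macaulay \cite{gtl04}.

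\end{document}
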